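\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rigidity of Convex Sets in Hyperbolic 3-Space with Removable Ideal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed convex set in hyperbolic 3-space is determined, among all closed convex sets, by the path metric on its boundary whenever its ideal boundary is negligible for extremal distances. Such an ideal boundary can have Hausdorff dimension two. We also prove rigidity among convex sets whose ideal boundaries consist of round disks and points, provided that the frontier of one of the ideal boundaries is countably negligible for extremal distances, for instance of $\sigma$-finite length. These results contain the zero-length theorem of Luo, Luo and Rao and both of its extensions by Zhao. The proof uses neither Pogorelov's rigidity theorem nor the Pogorelov map. It counts, by Brouwer degree, the fixed points of contractions built from nearest point projections.
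\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Background and main result.}
A compact convex body in $\R^3$ is determined by the path metric of its boundary. This is due to Cauchy and Alexandrov for polyhedra and to Pogorelov in general; for $\H^3$ see \cite{Pog,Mil}. The statement fails for non-compact convex sets in $\H^3$. Thurston showed that the convex hull of any Jordan curve at infinity is bounded by two copies of the hyperbolic plane \cite{EM}. Rigidity therefore depends on the part of the set that lies at infinity.

Let $X\ne\H^3$ be a closed convex set of dimension at least two in the Poincar\'e ball. Its \emph{ideal boundary} is $\Lambda=\overline X\cap\Sp$. Its \emph{boundary surface} $S$ is $\partial X$ with the path metric, or the metric double of $X$ if $\dim X=2$. Let $\iota\colon S\to\H^3$ be the natural map. The union $\overline S=S\cup\Lambda$ is a topological sphere. An isometry $f\colon S_1\to S_2$ between two boundary surfaces \emph{extends} if $g\circ\iota_1=\iota_2\circ f$ for some isometry $g$ of $\H^3$. A compact subset of $\Sp$ is of \emph{circle type} if each of its components is a round disk or a point.

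Rivin \cite{Riv} proved that ideal polyhedra are rigid. The strongest general results that we know are the following.

\begin{theorem}[Luo--Luo--Rao, Zhao]\label{old}
Every isometry $S_1\to S_2$ extends in each of these cases.
\begin{enumerate}[label=(\roman*)]
\item Both $\Lambda_i$ have zero length \cite{LLR}.
\item Both $\Lambda_i$ are of circle type with countably many components \cite{Zh}.
\item Each $\Lambda_i$ is a disjoint union of finitely many disks and a set of zero length \cite{Zh}.
\end{enumerate}
\end{theorem}

We replace these hypotheses by two removability conditions from function theory. A compact set is \emph{NED} (negligible for extremal distances) if extremal distances do not change when curves are required to avoid it. It is \emph{CNED} if they do not change when curves are allowed to meet it only in countable sets. Section \ref{sec:ned} has the precise definitions. Sets of zero length are NED, and so is $A\times A$ for every compact null set $A\subset\R$ \cite{AB}. Thus NED sets can have Hausdorff dimension two. The CNED class contains all NED sets, all sets of $\sigma$-finite length and all quasicircles \cite[Theorem 1.5]{Nt24}.

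\begin{theorem}\label{main}
Let $X_1,X_2\subsetneq\H^3$ be closed convex sets of dimension at least two, and let $f\colon S_1\to S_2$ be an isometry of their boundary surfaces. Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda_1$ is NED.
\item $\Lambda_1$ and $\Lambda_2$ are of circle type, and the frontier $\partial\Lambda_1$ of $\Lambda_1$ in $\Sp$ is CNED.
\item $\Lambda_1$ is CNED, and $f$ is the restriction of a homeomorphism $\overline S_1\to\overline S_2$.
\end{enumerate}
Then $f$ extends to an isometry of $\H^3$, and $X_1$ and $X_2$ are congruent.
\end{theorem}

Case (a) contains Theorem \ref{old}(i) and the compact case, and it assumes nothing about $X_2$. Case (b) contains (ii) and (iii), where $\partial\Lambda_1$ has $\sigma$-finite length. It also allows infinitely many disks together with uncountably many points. Case (c) applies to Thurston's examples when the curve is a quasicircle. They fail to be rigid only because an isometry need not respect the way the two planes are glued at infinity. These examples show that NED cannot be weakened to CNED in (a). A half-space and a wedge show that the assumption on $\Lambda_2$ cannot be dropped in (b).

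The gluing at infinity for hulls of quasicircles is studied in \cite{BDMS}. In the equivariant setting, Dular and Schlenker \cite{DS} recently proved Thurston's conjecture that a convex co-compact manifold is determined by the metric on the boundary of its convex core. Case (c) assumes no group action.

\bigskip
\noindent{\bf Applications to convex hulls.}
Write $C(Y)$ for the convex hull of a compact set $Y\subsetneq\Sp$ with at least three points.

\begin{corollary}\label{cor}
Suppose that $\partial C(Y_1)$ and $\partial C(Y_2)$ are isometric. If $Y_1$ is NED, or if both sets are of circle type and $\partial Y_1$ is CNED, then $Y_1$ and $Y_2$ differ by a M\"obius transformation, possibly orientation reversing.
\end{corollary}

The first statement gives a sufficient condition in the Painlev\'e-type problem \cite[Problem 1.7]{LLR}, in which $Y_2$ is arbitrary. The second proves the uniqueness part of the conjecture of Luo and Wu \cite{LW} on circle-type realizations for all sets with CNED frontier. It includes the discrete Liouville theorem and the discrete Schwarz lemma used in \cite{LLRZ}.

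Both statements have exact conformal counterparts. The NED sets are the compact sets whose complements admit only M\"obius conformal embeddings \cite{AB}. Circle domains are conformally rigid if their boundary has $\sigma$-finite length \cite{HS94}, or more generally is CNED \cite{Nt23}. By \cite{Nt26}, the compact CNED sets are exactly those removable for continuous $W^{1,2}$ functions.

\bigskip
\noindent{\bf Main ideas of the proof.}
Project a point outside $X_1$ to $S_1$, apply $f$, and then apply an orientation-preserving isometry $g$ of $\H^3$. The resulting map is locally a strict contraction, so each of its fixed points has index $1$. The same holds with $X_1$ and $X_2$ exchanged. We glue the two exteriors along $f$ and find that both kinds of fixed points contribute $+1$ to a single Brouwer degree. When the ideal boundary is negligible, this degree is at most $2$. On the other hand, if $f$ changes some hyperbolic distance, an intermediate value argument produces a $g$ with three fixed points.

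Playing three fixed points against a total index of two is the strategy of He and Schramm for circle domains and circle packings \cite{HS93}. Our estimates at infinity adapt Schramm's transboundary length--area method \cite{Sch}, as used in \cite{HS94,Nt23} and, for convex surfaces, in \cite{LW}. The new ingredient is the index theory for convex surfaces in Section \ref{sec:coin}.

We do not use Theorem \ref{old}. Its proofs rely on a convexity property of the hyperbolic Pogorelov map which does not hold as stated; see Remark \ref{rem}. Theorem \ref{main} supplies an independent proof.

\bigskip
\noindent{\bf An open problem.}
We prove only the sufficiency of the NED condition, so \cite[Problem 1.7]{LLR} is not completely settled. The conformal analogy suggests the remaining half.

\begin{problem}
If $Y_1$ is totally disconnected and not NED, is there a set $Y_2$, not M\"obius equivalent to $Y_1$, with $\partial C(Y_2)$ isometric to $\partial C(Y_1)$?
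\end{problem}

\noindent{\bf Organization.}
Section \ref{sec:prelim} collects facts on nearest point projections, negligible sets and the fixed point index. Section \ref{sec:coin} develops the counting argument. Section \ref{sec:ext} extends $f$ to infinity. The proof of Theorem \ref{main} is assembled in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $d$ for hyperbolic distance, $|\cdot|$ for the Euclidean norm, and $\mathfrak H^s$ for Hausdorff measure. The group of orientation-preserving isometries of $\H^3$ is $G$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Convex sets and the nearest point projection}

Let $X$ be as in the introduction and put $\Omega=\Sp-\Lambda$. The path metric $d_S$ is infinite between different components of $S$, and its open balls are written $B_S(p,r)$. The map $\iota$ is proper and preserves lengths of paths. We extend it to $\overline S$ by the identity on $\Lambda$.

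Move $X$ so that $0$ lies in its relative interior and, if $\dim X=2$, so that $X$ lies in the equatorial plane. Let $r(\omega)\omega$ be the far endpoint of the segment $\overline X\cap[0,\omega]$, where $\omega\in\Sp$ is on the equator if $\dim X=2$. The Klein model shows that $r$ is continuous. If $\dim X=3$, put $\sigma(\omega)=r(\omega)\omega$. If $\dim X=2$, put
\[
\sigma(\omega\cos\phi+e_3\sin\phi)=r(\omega)\,\omega\cos\phi ,\qquad |\phi|\le\pi/2,
\]
taken in the upper or lower copy of $X$ according to the sign of $\phi$. In both cases $\sigma\colon\Sp\to\overline S$ is a homeomorphism that is the identity on $\Lambda$. Define
\[
\Theta(\omega,t)=(1-t)\,\iota\sigma(\omega)+t\omega,\qquad(\omega,t)\in\Sp\times[0,1].
\]
Then $\Theta$ maps $\Omega\times(0,1)$ homeomorphically onto $\H^3-X$. (If $\dim X=2$, the surfaces $t=\mathrm{const}$ cut each meridian half-plane in nested half-ellipses.) This homeomorphism preserves orientation, where $\Sp\times\R$ is oriented by $(\omega,t)\mapsto e^t\omega$.

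Let $R\colon(\H^3-X)\cup\Sp\to\overline S$ be the nearest point projection, equal to the identity on $\Lambda$. If $\dim X=2$, we project to the copy of $X$ that faces the point. A \emph{normal ray} at $p\in S$ is a geodesic ray from $\iota(p)$ whose other points project to $p$. The set $X$ lies in the closed half-space behind the plane orthogonal to such a ray at $\iota(p)$. We use the following standard facts; see \cite[\S\S1.2--1.3]{EM}.
\begin{enumerate}[label=(R\arabic*)]
\item The map $R\Theta$, defined to be $\sigma$ at $t=0$, is continuous on $\Sp\times[0,1]$.
\item If a path of length $l$ in $\H^3-X$ stays at distance at least $t$ from $X$, then its projection has length at most $l/\cosh t$.
\item The map $R\colon\Sp\to\overline S$ is onto and has connected fibers. The fiber over $p\in S$ lies in $\Omega$ and consists of the endpoints of the normal rays at $p$.
\end{enumerate}

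Put $h(p)=e^{-d(0,\iota p)}$ for $p\in S$.

\begin{lemma}\label{scale}
Consider a normal ray at $p$ with endpoint $\omega$.
\begin{enumerate}[label=(\roman*)]
\item The ray has Euclidean length at most $\pi h(p)$.
\item Every $\omega'\in\Sp$ with $|\omega'-\omega|<c\,h(p)$ lies in $\Omega$ and satisfies $R(\omega')\in B_S(p,1/4)$. Here $c$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_t$ be the point at distance $t$ along the ray, and let $P$ be the orthogonal plane at $u_0$. Since $0$ lies behind $P$, we have $\cosh d(0,u_t)\ge\cosh d(0,u_0)\cosh t$. The Euclidean speed of the ray is $(1+\cosh d(0,u_t))^{-1}\le2h(p)/\cosh t$. Integrating gives (i).

For (ii), take a ray from $u_3$ that makes an angle at most $\pi/2$ with the normal ray. At time $s$ its distance $D$ from $P$ satisfies $\sinh D\ge\sinh3\cosh s$. By (R2), its projection starts at $p$ and has length at most $\pi/(2\sinh3)<1/4$. The endpoints of these rays lie in $\Omega$ and form the visual hemisphere about $\omega$ seen from $u_3$. The visual metrics at $u_3$ and at $0$ differ by a factor of at most $e^{d(0,u_3)}\le e^3/h(p)$. This proves (ii).
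\end{proof}

\subsection{Negligible sets}\label{sec:ned}

The modulus of a family of curves in $\C$ is the infimum of $\int\rho^2$ over all Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for every rectifiable $\gamma$ in the family. Let $Z\subset\C$ be compact. It is \emph{NED} if, for any two disjoint continua, the modulus of the curves joining them is unchanged when we keep only the curves that avoid $Z$ apart from their endpoints. It is \emph{CNED} if this modulus is unchanged when we keep only the curves that meet $Z$ in a countable set. Both notions are M\"obius invariant.

We quote two facts. The same equalities of moduli hold for the curves inside any open set containing the two continua \cite[Theorem 4.1]{Nt24}. A compact CNED set has zero area \cite[Lemma 2.5]{Nt24}.

\begin{lemma}\label{loop}
Let $Z\subset\C$ be compact and CNED, let $N\subset\C$ be countable, and let $\rho\ge1$ be a Borel function in $L^2_{\rm loc}$. For every disk $B(\xi,r)$ there are rectifiable curves $\gamma_1,\dots,\gamma_4$ in $B(\xi,3r)$, each of diameter at least $r$, such that
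\[
\sum_k\int_{\gamma_k}\rho\,ds\le12\,\|\rho\|_{L^2(B(\xi,3r))}.
\]
Their union $T$ separates $B(\xi,r)$ from the complement of $B(\xi,3r)$, avoids $N$, and meets $Z$ in a countable set. If $Z$ is NED, then $T$ can be chosen disjoint from $Z$.
\end{lemma}

\begin{proof}
By scaling, assume $\xi=0$ and $r=1$. The curves in $(-2.1,2.1)\times(1.1,1.9)$ that join the segments $\{\pm2\}\times[1.2,1.8]$ have modulus at least $0.15$. This remains true after we impose the condition on $Z$ and discard the curves through $N$, which have modulus zero. Hence some remaining curve has $\rho$-length at most $3\|\rho\|_{L^2(B(0,3))}$. Keep a subcurve that lies in the strip $|\operatorname{Re}z|\le1.95$ and joins its two sides. Repeat the construction after rotating by $\pi/2$, $\pi$ and $3\pi/2$. The four curves cross near the corners and enclose the unit disk.
\end{proof}

In particular, compact NED sets are totally disconnected. We also need Bojarski's inequality \cite{Boj}: for disks $D_j$, numbers $a_j\ge0$ and $\lambda\ge1$,
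\begin{equation}\label{boj}
\Big\|\sum a_j\mathbf 1_{\lambda D_j}\Big\|_{L^2}\le C_\lambda\Big\|\sum a_j\mathbf 1_{D_j}\Big\|_{L^2}.
\end{equation}

\subsection{The fixed point index}

We write $\ind(\Psi,U)$ for the fixed point index of $\Psi$ on an open set $U\subset\Sp$. A continuous map of degree one of $\Sp$ has total index $2$. The Circle Index Lemma \cite[Lemma 2.2]{HS93} concerns an orientation-preserving homeomorphism $\Psi$ between two circles in $\C$ that has no fixed point. It states that $\Psi(z)-z$ has non-negative winding number about $0$.

\begin{lemma}\label{circle}
Let $K\subset\Sp$ be a closed round disk and $K'$ a closed round disk or a point. Let $\Psi\colon K\to K'$ be continuous, with no fixed point on $\partial K$. If $K'$ is a disk, assume that $\Psi$ restricts to a map $\partial K\to\partial K'$ of degree one with connected fibers. Then $\ind(\Psi,\inte K)\ge0$.
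\end{lemma}

\begin{proof}
A constant map has index $0$ or $1$, so let $K'$ be a disk. If $K\cup K'\ne\Sp$, place $\infty$ outside this union. The index is then the winding number of $\Psi(z)-z$ along $\partial K$. The boundary map is a uniform limit of orientation-preserving homeomorphisms, so the Circle Index Lemma applies.

If $K\cup K'=\Sp$, extend $\Psi$ to a map of degree one that sends $\Sp-K$ into $\overline{\Sp-K'}\subset K$. This creates no new fixed points, so the index is $2$.
\end{proof}

\section{Basic properties of coincidences}\label{sec:coin}

Fix $X_1$, $X_2$ and $f$. Objects associated with $X_i$ carry the index $i$. We identify $S_1$ and $S_2$ by $f$ and call the common surface $S$. Thus $\iota_1,\iota_2\colon S\to\H^3$ both preserve lengths, and
\[
\Phi=\sigma_2^{-1}\sigma_1\colon\Omega_1\to\Omega_2
\]
is a homeomorphism.

Let $\Gamma\subset\Lambda_1\times\Lambda_2$ be the set of limits of pairs $(\iota_1p_n,\iota_2p_n)$, where $p_n$ leaves every compact subset of $S$. Since $\sigma_i$ is the identity on $\Lambda_i$, this is also the set of limits of $(\omega,\Phi\omega)$ as $\omega$ tends to $\partial\Lambda_1$. Put
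\[
\LL=\{(\omega_1,\omega_2)\in\Omega_1\times\Omega_2:R_1\omega_1=R_2\omega_2\}.
\]
By Lemma \ref{scale}(i), its closure is $\overline\LL=\LL\cup\Gamma$.

\subsection{Coincidences are stable}

Let $E_i=\H^3-X_i$ and form the disjoint union $\Sigma=E_1\sqcup S\sqcup E_2$. Define $a,b\colon\Sigma\to\H^3$ by
\[
(av,bv)=\begin{cases}(v,\ \iota_2R_1v)&v\in E_1,\\(\iota_1v,\ \iota_2v)&v\in S,\\(\iota_1R_2v,\ v)&v\in E_2.\end{cases}
\]
A point $v\in\Sigma$ is a \emph{coincidence} of $g\in G$ if $av=g(bv)$. It is \emph{exterior} if $v\notin S$. The exterior coincidences are the fixed points of $g\iota_2R_1$ in $E_1$ and of $g^{-1}\iota_1R_2$ in $E_2$.

\begin{lemma}\label{stable}
An exterior coincidence $v$ of $g$ is an isolated fixed point of index $1$. If $W$ is a small closed ball about $v$, then every $g'$ sufficiently close to $g$ has a coincidence in $W$.
\end{lemma}

\begin{proof}
Say $v\in E_1$. By (R2), the map $g'\iota_2R_1$ is Lipschitz on $W$ with a constant less than $1$ that does not depend on $g'$. For $g'$ near $g$ it therefore sends $W$ into the interior of $W$. It has exactly one fixed point there, of index $1$.
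\end{proof}

\subsection{At most two coincidences}

\begin{proposition}\label{two}
Assume the following.
\begin{enumerate}[label=(H\arabic*)]
\item $\Phi$ preserves orientation and extends to a continuous map $\Sp\to\Sp$ of degree one.
\item $\mathfrak H^2(\Gamma)=0$.
\item $\ind(g\Phi,\inte\Lambda_1)\ge0$ for every $g\in G$ such that $g\Phi$ has no fixed point on $\partial\Lambda_1$.
\end{enumerate}
Then every $g\in G$ has at most two exterior coincidences.
\end{proposition}

\begin{proof}
By Lemma \ref{stable} it suffices to treat a dense set of $g$. The group $G$ has dimension $6$. The stabilizer of a point of $\H^3$ has dimension $3$, and that of a point of $\Sp$ has dimension $4$. Hence the elements with a coincidence on $S$ lie in countably many Lipschitz images of subsets of $S\times\R^3$, which has Hausdorff dimension $5$. The elements with $g\eta=\xi$ for some $(\xi,\eta)\in\Gamma$ lie in countably many Lipschitz images of subsets of $\Gamma\times\R^4$, which is $\mathfrak H^6$-null by (H2). Fix $g$ outside these two null sets. Since $\Gamma$ is the graph of $\Phi|_{\partial\Lambda_1}$, the map $g\Phi$ has no fixed point on $\partial\Lambda_1$.

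Let $M=\Omega_1\times(-1,1)$. We identify $M$ with $\Sigma$ by sending $(\omega,t)$ to $\Theta_1(\omega,t)$, $\sigma_1(\omega)$ or $\Theta_2(\Phi\omega,-t)$ according as $t>0$, $t=0$ or $t<0$. For $s\in[0,1]$ define maps on $\Omega_1\times[-1,1]$ by
\[
(a_s,b_s)(\omega,t)=\begin{cases}\big(\Theta_1(\omega,t),\ \iota_2R_1\Theta_1(\omega,st)\big)&t\ge0,\\[2pt]\big(\iota_1R_2\Theta_2(\Phi\omega,-st),\ \Theta_2(\Phi\omega,-t)\big)&t\le0,\end{cases}
\]
and put $F_s=a_s-g\circ b_s\in\R^3$. By (R1) this is a homotopy, and $(a_1,b_1)=(a,b)$ on $M$.

At $t=\pm1$, exactly one of $a_s,b_s$ lies on $\Sp$, so $F_s\ne0$. As $\omega$ tends to $\partial\Lambda_1$, (R1) shows that every limit of $(a_s,b_s)$ lies in $\Gamma$, even if $s$ and $t$ vary. So the zeros of the homotopy form a compact subset of $[0,1]\times M$. The Brouwer degree $\deg(F_s,M,0)$ is therefore defined and independent of $s$.

\smallskip
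\noindent\emph{The degree of $F_1$.} The zeros of $F_1$ are the coincidences of $g$. They are all exterior, hence isolated and finite in number. For $t>0$, the chart $u=\Theta_1(\omega,t)$ preserves orientation and $F_1=u-g\iota_2R_1u$. So the local degree is $1$ by Lemma \ref{stable}. For $t<0$, the chart $w=g\Theta_2(\Phi\omega,-t)$ reverses orientation and
\[
F_1=-\big(w-\iota_1R_2g^{-1}w\big).
\]
Since $-I$ reverses the orientation of $\R^3$, the local degree is again $1$. Thus $\deg(F_1,M,0)$ is the number of coincidences.

\smallskip
\noindent\emph{The degree of $F_0$.} With $t^\pm=\max(\pm t,0)$, we have
\[
F_0=\Theta_1(\omega,t^+)-g\Theta_2(\Phi\omega,t^-),
\]
which is continuous on $\overline M$. Compare it with
\[
F_*=(1-t^-)\,\omega-(1-t^+)\,g\Phi\omega .
\]
The linear homotopy from $F_0$ to $F_*$ has no zero on $\partial M$. Indeed, for $\omega\in\Omega_1$ and $t=\pm1$ it is a unit vector plus a vector of norm less than $1$. For $\omega\in\partial\Lambda_1$ it has the form $\alpha\omega-\beta g\Phi\omega$ with $\alpha,\beta\ge0$ and $\max(\alpha,\beta)=1$, and $\omega\neq g\Phi\omega$.

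The zeros of $F_*$ are the points $(\omega,0)$ with $g\Phi\omega=\omega$. Approximate $g\Phi$ by a smooth map $\Psi$ with non-degenerate fixed points. At such a point the derivative of the corresponding $F_*$ is $(I-d\Psi)\oplus1$. Hence $\deg(F_*,M,0)=\ind(g\Phi,\Omega_1)$. By (H1) and (H3), the number of coincidences is
\[
\ind(g\Phi,\Omega_1)=2-\ind(g\Phi,\inte\Lambda_1)\le2.\qedhere
\]
\end{proof}

\subsection{Producing three coincidences}

\begin{proposition}\label{three}
Suppose that $\overline\LL$ is connected and that every $g\in G$ has at most two exterior coincidences. Then $d(\iota_1p,\iota_1q)=d(\iota_2p,\iota_2q)$ for all $p,q\in S$.
\end{proposition}

\begin{proof}
Each $\ell=(\omega_1,\omega_2)\in\LL$ lies over a point $p\in S$ and defines a line $t\mapsto v(\ell,t)$ in $\Sigma$. We set $v(\ell,0)=p$. For $t>0$, $v(\ell,t)\in E_1$ is the point at distance $t$ on the normal ray to $\omega_1$. For $t<0$, $v(\ell,t)\in E_2$ is the point at distance $-t$ on the normal ray to $\omega_2$. These lines cover $\Sigma$, and $av(\ell,t)$ and $bv(\ell,t)$ are continuous in $(\ell,t)$. Put
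\[
Q(u,v)=d(au,av)-d(bu,bv).
\]

\smallskip
\noindent\emph{Step 1.} Fix $u\in E_1$. We claim that there is a continuous function $\tau_u\colon\LL\to\R$ such that $Q(u,v(\ell,t))$ has the sign of $t-\tau_u(\ell)$ whenever $v(\ell,t)\ne u$. Moreover, $\tau_u(\ell)<0$ if the line $\ell$ passes through $u$.

The distance from a point moving out along a ray to a fixed point on or behind the orthogonal plane at its origin increases strictly to infinity. Since $bu\in X_2$, the function $q(t)=Q(u,v(\ell,t))$ increases strictly from $-\infty$ on $(-\infty,0]$. Let $P$ be the plane orthogonal at $\iota_1p$ to the normal ray to $\omega_1$. If $u$ lies on or behind $P$, then $q$ also increases strictly to $+\infty$ on $[0,\infty)$.

If $u$ lies in front of $P$ and $t\ge0$, the segment from $u$ to $av(\ell,t)$ misses $X_1$, except for its endpoint when $t=0$. Unless $v(\ell,t)=u$, (R2) then gives
\[
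d\big(bu,bv(\ell,t)\big)\le d_S(R_1u,p)<d\big(u,av(\ell,t)\big).
\]
So $q(t)>0$, and the sign change occurs at a negative value of $t$. This defines $\tau_u$. It is continuous because the conditions $q(t)>0$ and $q(t)<0$ are open in $\ell$.

\smallskip
\noindent\emph{Step 2.} Suppose that the conclusion fails. The hypotheses are symmetric in $X_1$ and $X_2$, so we may assume that $Q(p_1,p_2)<0$ for some $p_1,p_2\in S$. Choose lines $\ell_1,\ell_2$ over these points. Take $u_2=v(\ell_2,t_2)$ with $t_2>0$ so small that $Q(u_2,p_1)<0$. Then $t_1=\tau_{u_2}(\ell_1)$ is positive, and we put $u_1=v(\ell_1,t_1)$. We have $Q(u_1,u_2)=0$, and $u_1\ne u_2$ because $bu_1\ne bu_2$. Writing $\tau_i=\tau_{u_i}$, Step 1 gives
\begin{equation}\label{signs}
\tau_1(\ell_1)<0<t_1=\tau_2(\ell_1),\qquad\tau_2(\ell_2)<0<t_2=\tau_1(\ell_2).
\end{equation}

Let $v(\ell)=v(\ell,\tau_1(\ell))$, which is never equal to $u_1$. Consider the triangles
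\[
(au_1,\ au_2,\ av(\ell))\qquad\text{and}\qquad(bu_1,\ bu_2,\ bv(\ell)).
\]
The two sides at the first vertex have the same positive lengths in both triangles. Let $\delta(\ell)$ be the angle of the first triangle at that vertex minus the corresponding angle of the second. By the law of cosines, $\delta(\ell)$ has the sign of $Q(u_2,v(\ell))$. Unless $v(\ell)=u_2$, this is the sign of $\tau_1(\ell)-\tau_2(\ell)$.

If $\ell\to(\xi,\eta)\in\Gamma$, then $av(\ell)\to\xi$ and $bv(\ell)\to\eta$ by Lemma \ref{scale}(i). Hence $\delta$ extends continuously to $\Gamma$. It follows that either $\tau_1=\tau_2$ at some point of $\LL$, or $\delta=0$ at some point of $\Gamma$. Otherwise the sign of $\tau_1-\tau_2$ on $\LL$ and the sign of $\delta$ on $\Gamma$ would form a continuous map $\overline\LL\to\{\pm1\}$, which is not constant by \eqref{signs}.

\smallskip
\noindent\emph{Step 3.} We find $g_n\to g$ in $G$ and coincidences $v_n$ of $g_n$, such that $u_1,u_2$ are coincidences of $g$ and the $v_n$ stay away from $u_1$ and $u_2$.

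If $\tau_1(\ell)=\tau_2(\ell)$, then $v(\ell)\ne u_1,u_2$ and the two triangles are congruent. Congruent triangles in $\H^3$, even degenerate ones, are related by some $g\in G$. Take $g_n=g$ and $v_n=v(\ell)$.

In the other case, let $\ell^n\in\LL$ tend to a zero of $\delta$ on $\Gamma$, and put $v_n=v(\ell^n)$. Choose $g_n\in G$ with $g_nbu_1=au_1$ and $g_nbv_n=av_n$, such that the angle at $au_1$ between $g_nbu_2$ and $au_2$ is $|\delta(\ell^n)|$. A subsequence converges to some $g$ that has $u_1$ and $u_2$ as coincidences.

In both cases, Lemma \ref{stable} shows that for large $n$ every element near $g_n$ has coincidences in two small disjoint balls about $u_1$ and $u_2$ that do not contain $v_n$. If $v_n\in S$, move it slightly along its line and perturb $g_n$ so that it remains a coincidence. We obtain an element of $G$ with three exterior coincidences, which is a contradiction.
\end{proof}

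\section{Extension to the sphere at infinity}\label{sec:ext}

In this section we assume one of the hypotheses (a), (b), (c) of Theorem \ref{main} and verify (H1)--(H3). In all three cases $\partial\Lambda_1$ is CNED. By the \emph{disks} of $\Lambda_1$ we mean its non-degenerate components in case (b). In cases (a) and (c) there are no disks, and $\Lambda_1=\partial\Lambda_1$.

\subsection{Corresponding sets}

In cases (a) and (b), no component of $\Lambda_1$ separates the sphere. So $\Omega_1$ is connected, and hence so are $S$ and $\Omega_2$. Collapsing each component of $\Lambda_i$ in $\overline S_i$ to a point gives the end compactification $\widehat S$ of $S$, which is the same for $i=1,2$. In case (c), put $\widehat S=\overline S_1=\overline S_2$.

In all cases, (R3) gives continuous surjections $\widehat R_i\colon\Sp\to\widehat S$ with connected fibers. For $A,B\subset\Sp$ put
\[
A'=\widehat R_2^{-1}(\widehat R_1A),\qquad B^*=\widehat R_1^{-1}(\widehat R_2B).
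\]
The maps $\widehat R_i$ are closed, so both operations preserve connectedness. Also, $A'\cap B=\varnothing$ if and only if $A\cap B^*=\varnothing$.

In case (b), let $N$ be the set of point components $z$ of $\Lambda_1$ for which $\{z\}'$ is a disk. It is countable. In the other cases let $N=\varnothing$.

Identify the first sphere with $\C\cup\{\infty\}$ so that $\infty\in\Omega_1$, and use the Euclidean metric there. Near $\Lambda_1$ it is comparable to the spherical metric. We keep the spherical metric on the second sphere.

Choose a maximal $1$-separated set $\{p_j\}\subset S$. The \emph{cells} $A_j=\Sp\cap R_1^{-1}(B_S(p_j,1))$ cover $\Omega_1$. On $B_S(p_j,1)$, the function $h_i$ is comparable to $h_i(p_j)$, and $\iota_i$ has Euclidean oscillation at most $Ch_i(p_j)$. Lemma \ref{scale} therefore gives the following.
\begin{itemize}
\item $\diam A_j\le Ch_1(p_j)$ and $\diam A_j'\le Ch_2(p_j)$.
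\item $A_j$ contains a round disk of radius $ch_1(p_j)$, and these disks are pairwise disjoint. The same holds for $A_j'$ with radius $ch_2(p_j)$.
\item $\dist(A_j,\Lambda_1)\ge ch_1(p_j)$.
\end{itemize}
We discard the finitely many cells that do not lie in a fixed bounded neighborhood of $\Lambda_1$. They miss all sufficiently small disks centered on $\Lambda_1$.

A \emph{piece} is a remaining cell or a disk of $\Lambda_1$. Each piece $A$ contains an open round disk $D_A$, of radius $s_A$, such that the $D_A$ are pairwise disjoint and $A\subset\lambda D_A$ for a constant $\lambda\ge2$. For a disk of $\Lambda_1$ we take $D_A$ to be its interior. Comparing areas on the second sphere gives
\[
\sum_A(\diam A')^2<\infty.
\]
Here we use that in case (b) the sets corresponding to the disks are disjoint round disks or points. By \eqref{boj}, the function
\[
\rho=1+\sum_A\frac{\diam A'}{s_A}\,\mathbf 1_{2\lambda D_A}
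\]
is locally square integrable.

\subsection{Continuity and the size of the graph}

\begin{lemma}\label{osc}
There are constants $C$ and $r_0$ with the following property. Let $\xi\in\partial\Lambda_1$ and $r<r_0$. Suppose that, with at most one exception, the disks of $\Lambda_1$ that meet $B(\xi,3r)$ have radius at most $140r$. Then
\[
\diam\big(B(\xi,r)\cap\Omega_1\big)'\le C\|\rho\|_{L^2(B(\xi,3r))}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the exceptional disk, or $K=\varnothing$ if there is none. Fix $(z_*,w_*)\in\LL$ once and for all. For small $r$, the point $z_*$ lies outside $B(\xi,3r)$. Let $T$ be given by Lemma \ref{loop} for $Z=\partial\Lambda_1$, chosen disjoint from $\Lambda_1$ in case (a).

The set $V=B(\xi,r)-K$ is connected, and $T-K$ separates it from $z_*$ in $\Sp-K$. Since $\Sp-K$ is simply connected, hence unicoherent, some component $T_0$ of $T-K$ already separates $V$ from $z_*$ in $\Sp-K$.

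The set $T_0$ is covered by the pieces $A\ne K$ that meet $T$, together with countably many points $z\in\Lambda_1$ for which $\{z\}'$ is a single point. Each such piece has $s_A\le Cr$. For disks this is the hypothesis, and for cells it follows from $\dist(A,\Lambda_1)\le3r$. Since $\diam\gamma_k\ge r$, a curve $\gamma_k$ that meets $A$ has length at least $cs_A$ inside $2\lambda D_A$.

If a connected set is covered by countably many sets, its diameter is at most the sum of their diameters. As $T_0'$ is connected, we obtain
\[
\diam T_0'\le\sum_{A\ne K,\ A\cap T\ne\varnothing}\diam A'\le C\sum_k\int_{\gamma_k}\rho\,ds\le C\|\rho\|_{L^2(B(\xi,3r))}=:\delta.
\]
Let $B$ be a closed disk of radius $\delta$ centered at a point of $T_0'$. As $r\to0$, we have $\delta\to0$ and $T'$ approaches $\Lambda_2$, both uniformly in $\xi$. So $w_*\notin B$ if $r_0$ is small.

The set $W=\Sp-(B\cup K')$ is connected, because $K'$ is a round disk, a point or empty. Thus $W^*$ is connected, contains $z_*$, and misses $T_0\cup K$. It therefore misses $V$, which means that $V'\subset B\cup K'$. Finally, $(B(\xi,r)\cap\Omega_1)'$ lies in $\Omega_2$, so it misses $K'$ and is contained in $B$.
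\end{proof}

\begin{proposition}\label{graph}
The map $\Phi$ extends continuously to $\overline\Omega_1$, and $\mathfrak H^2(\Gamma)=0$.
\end{proposition}

\begin{proof}
Fix a small $\epsilon>0$, and call a disk of $\Lambda_1$ \emph{large} if its radius is at least $\epsilon$. For $z\in\C$, let $m(z)$ be the minimum of $\epsilon/7$ and the second smallest of the distances from $z$ to the large disks. If there are fewer than two large disks, let $m=\epsilon/7$. The function $m$ is positive and $1$-Lipschitz. Put $r(z)=m(z)/20$.

We check that Lemma \ref{osc} applies to $\xi\in\partial\Lambda_1$ and $r=r(\xi)$. Write $m=m(\xi)$. The ball $B(\xi,3r)$ meets at most one large disk, so it suffices to show that any other disk meeting it has radius at most $7m=140r$. This is clear if $m=\epsilon/7$. Otherwise $\overline B(\xi,m)$ meets two large disks, and they have radius greater than $7m$. It cannot meet a third disk of radius greater than $7m$. If it did, we could shrink all three to disjoint disks of radius $7m$ that still meet it. Their centers would lie within $8m$ of $\xi$ at mutual distances greater than $14m$, which is impossible because $8\sqrt3<14$.

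Points of $\Gamma$ are limits of points of $\LL$. So if $(\xi_0,\eta)\in\Gamma$ and $\xi_0\in B(\xi,r)$, then $\eta$ lies in the closure of $(B(\xi,r)\cap\Omega_1)'$. Taking $\xi=\xi_0$ and letting $\epsilon\to0$ shows that $\eta$ is determined by $\xi_0$. Hence $\Phi$ extends continuously to $\overline\Omega_1$.

By the Vitali covering lemma, there are points $\xi_k\in\partial\Lambda_1$, with $r_k=r(\xi_k)$, such that the balls $B(\xi_k,r_k/5)$ are disjoint and the balls $B(\xi_k,r_k)$ cover $\partial\Lambda_1$. The function $r$ is $\frac1{20}$-Lipschitz, so all balls $B(\xi_k,3r_k)$ through a given point have comparable radii. These balls therefore have bounded overlap.

By Lemma \ref{osc} and the inequality $\rho\ge1$, the part of $\Gamma$ over $B(\xi_k,r_k)$ has diameter at most $C\|\rho\|_{L^2(B(\xi_k,3r_k))}$. The sum of the squares of these diameters is at most
\[
C\int_{\{z:\ \dist(z,\partial\Lambda_1)<\epsilon\}}\rho^2,
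\]
with $C$ independent of $\epsilon$. This tends to $0$ as $\epsilon\to0$, because $\partial\Lambda_1$ has zero area.
\end{proof}

\subsection{Filling the disks}

\begin{proposition}\label{fill}
After replacing $X_2$ by a mirror image if necessary, {\rm(H1)} and {\rm(H3)} hold.
\end{proposition}

\begin{proof}
Either $\Omega_1$ is connected or $\Phi$ is the restriction of a homeomorphism of the sphere. So, after a reflection, $\Phi$ preserves orientation on all of $\Omega_1$.

For each disk $K$ of $\Lambda_1$ we have $\Phi(\partial K)\subset\partial K'$. Extend $\Phi$ radially to a map $K\to K'$. Only finitely many of the sets $K$ and $K'$ exceed any given diameter, so the resulting map $\Phi\colon\Sp\to\Sp$ is continuous. It sends $\Lambda_1$ into $\Lambda_2$. Each point of $\Omega_2$ thus has exactly one preimage, and the degree is one. This proves (H1).

Condition (H3) is vacuous in cases (a) and (c), so consider case (b). Suppose that $K'$ is a disk. The preimage of $\inte K'$ lies in $K$, so $\Phi\colon\partial K\to\partial K'$ has degree one. We show that its fibers are connected.

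For $\eta\in\partial K'$, the sets $W_n=B(\eta,1/n)-K'$ are connected. Hence $J=\bigcap_n\overline{W_n^*}$ is a nested intersection of continua, and so is connected. If $\xi\in\partial K$ and $\Phi(\xi)=\eta$, then $(\xi,\eta)$ is a limit of points of $\LL$, so $\xi\in J$.

Conversely, let $\xi\in J$. There are $z_n\to\xi$ and $w_n\to\eta$ with $z_n\notin K$ and $\widehat R_1z_n=\widehat R_2w_n$. It follows that $\xi\in\partial K$. If infinitely many $z_n$ lie in $\Omega_1$, then $(\xi,\eta)\in\Gamma$, so $\Phi(\xi)=\eta$. Otherwise we may assume that the $z_n$ lie in pairwise distinct components $K_n$ of $\Lambda_1$. Then $\Phi(z_n)$ and $w_n$ both lie in $K_n'$, and $\diam K_n'\to0$. Again $\Phi(\xi)=\eta$. So the fiber over $\eta$ is the connected set $J$.

Now suppose that $g\Phi$ has no fixed point on $\partial\Lambda_1$. Its fixed points in $\inte\Lambda_1$ form a compact set, so they lie in finitely many disks $K$. By Lemma \ref{circle}, applied to $g\Phi\colon K\to gK'$, each of these disks contributes a non-negative index. This proves (H3).
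\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The statement is unaffected by moving or reflecting $X_1$ and $X_2$. By Propositions \ref{graph} and \ref{fill} we may therefore assume (H1)--(H3). By Proposition \ref{two}, every $g\in G$ has at most two exterior coincidences.

Next we check that $\overline\LL$ is connected. In cases (a) and (b), the map $\LL\to S$ is a proper surjection with connected fibers, by (R3), and $S$ is connected. In case (c), $\Lambda_1$ has no interior, so
\[
\overline\LL=\{(\omega_1,\omega_2):\widehat R_1\omega_1=\widehat R_2\omega_2\}.
\]
This compact set maps onto the sphere $\widehat S$ with connected fibers.

Proposition \ref{three} now shows that $\iota_1p\mapsto\iota_2p$ is a well-defined map that preserves hyperbolic distances. Any such map between subsets of $\H^3$ is the restriction of an isometry $g$ of $\H^3$. Hence $f$ extends.

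A convex set is determined by $\iota(S)$ unless $\iota(S)$ is a plane. In that case $X_1$ and $X_2$ are both half-spaces or both planes, according as $S$ has one or two components. So $X_1$ and $X_2$ are congruent. \qed

\medskip
Corollary \ref{cor} follows, since the ideal boundary of $C(Y)$ is $Y$.

\begin{remark}\label{rem}
In the hyperboloid model, the first component of the Pogorelov map is
\[
P_1(x,y)=\frac{2(x_1,x_2,x_3)}{x_0+y_0}.
\]
Suppose that $X_1$ and $X_2$ contain $e=(1,0,0,0)$ in their interiors. Theorem 3.11(ii) of \cite{LLR}, also used in \cite{Zh}, asserts that the surface $\{P_1(x,f(x))\}$ lies locally on the boundary of a convex body containing $0$. This is carried over from Pogorelov's theorem for the 3-sphere, but it fails in $\H^3$.

Let $X_1$ be a half-space whose boundary is at distance $r$ from $e$. Let $X_2$ be a wedge of angle $2\theta<\pi$ that is symmetric about a plane through $e$ and has its edge at distance $r$ from $e$. Let $f$ fold the plane onto the boundary of the wedge, matching the point nearest to $e$ with the point of the edge nearest to $e$. The geodesic that crosses the fold orthogonally at this point is
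\[
x(s)=(\cosh r\cosh s,\ \sinh r\cosh s,\ \sinh s,\ 0).
\]
By the law of cosines, $y=f(x(s))$ has $y_0=\cosh r\cosh s-\sinh r\cos\theta\sinh|s|$. The first coordinate of $P_1$ is therefore
\[
\frac{2\sinh r}{2\cosh r-\sinh r\cos\theta\tanh|s|},
\]
which has a strict minimum at $s=0$. So the image of $x(0)$ lies inside the triangle spanned by $0$ and the images of $x(\pm s)$. The surface has nearby points on both sides of the plane of this triangle. The image of $x(0)$ is thus an interior point of every convex set that contains $0$ and a neighborhood of that point in the surface.
\end{remark}

\end{document}
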